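\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\T}{{\cal T}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\dn}{\partial_n}
\newcommand{\SM}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip}

\begin{document}

\title{Transmission eigenvalues in random media with nonuniform surface reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unequal reflection at the two ends of a diffusive waveguide closes its perfectly transmitting channels at a sharp threshold. Existing results treat each surface as one uniform resistor. Here we treat samples of any shape and dimension $d$ with position-dependent reflection, in the limit of large conductance. The threshold is fixed by a Steklov eigenvalue, and the highest transmission eigenvalue by a real boundary value problem. The known resistance criterion is necessary for closing the channels, but not sufficient. In a wide slab, random variations of the reflection, however weak, make the transition one of infinite order. At a distance $\delta$ from threshold the density of open channels vanishes as $\exp[-C\delta^{-(d-1)/2}]$, and we find $C$ exactly. At threshold, the divergence $(1-\T)^{-1/3}$ of the eigenvalue density gives way to an exponentially small tail with exponent $(d-1)/6$.
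\end{abstract}


\maketitle

The eigenvalues $\T$ of the transmission matrix ${\bf tt}^\dagger$ set the limits of wave transport through a disordered sample. Their sum is the conductance, and the largest of them is the greatest fraction of the incident power that a shaped wavefront can deliver. Channels with $\T\approx1$, called open channels, allow an opaque medium to transmit almost perfectly. Their effects have been observed with light and with elastic waves \cite{Vellekoop08,Gerardin14}.

When a diffusive wire of length $L$ is attached to ideal leads, the eigenvalue density is \cite{Dorokhov84,Mello88}
\begin{equation}\label{bimodal}
\rho_0(\T)=\frac{\xi}{2L}\frac{1}{\T\sqrt{1-\T}},
\end{equation}
where $\xi\gg L$ is the localization length. Apart from its prefactor, this law does not depend on the shape of the sample \cite{Nazarov94}.

Reflecting surfaces break this universality. A surface is described by its extrapolation length $z$, which grows with its reflectivity \cite{Zhu91}. Cheng, Tian and Genack \cite{Cheng13} showed that a wire with a reflecting output loses its open channels when $z$ exceeds $L$, and that $\rho\sim(1-\T)^{-1/3}$ at the threshold. Related results had been found for a conductor with one tunnel barrier \cite{Nazarov94,Beenakker94}. Zhao, Tian, Bliokh and Freilikher \cite{Zhao15} solved the wire with two arbitrary uniform ends. The channels are closed if and only if $|z_1-z_2|>L$, and the exponent $-1/3$ holds along the whole critical line.

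All these solutions assume a field that is constant over each surface, which reduces the problem to resistors in series \cite{NazarovOhm}. The assumption fails for a curved sample, and for a slab whose coating varies from place to place. Gaspard and Goetschy \cite{Gaspard26} recently obtained eigenchannel profiles in arbitrary geometries, with closed formulas for lossless samples that obey the bimodal law. To our knowledge, neither the position nor the nature of the transition has been determined for nonuniform reflection.

In this Letter we determine both. For an arbitrary bounded sample we give a necessary and sufficient condition for open channels, the critical amplitude, and the highest eigenvalue $\T_{\rm max}$. We then show that the power laws of Refs.~\cite{Cheng13,Zhao15} do not survive in a wide slab with a random coating. Rare transparent islands replace them by essential singularities.

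As in those works, we use the saddle point of the field theory, which is the leading order in the inverse conductance. This is our only approximation. All further steps are proved in the Supplementary Materials (SM). We begin with the results.

Let the sample $\Omega$ have input surface $\Gamma_1$, output surface $\Gamma_2$, and hard walls elsewhere. Let $\kappa({\bf r})=1/z({\bf r})$ on the two surfaces. The conductivity $\sigma$ is normalized so that $\xi/\sigma$ is the cross section of a wire. Define
\begin{equation}\label{mu}
\mu_2=\min_u\frac{\int_\Omega|\nabla u|^2+\int_{\Gamma_1}\kappa u^2}{\int_{\Gamma_2}\kappa u^2},
\end{equation}
and define $\mu_1$ by exchanging the surfaces. These are the lowest eigenvalues of two Steklov problems, in which the eigenvalue enters through the boundary condition. Since $\mu_1\mu_2<1$, we may label the surfaces so that $\mu_2\ge\mu_1$ and $\mu_1<1$. Then, as $\T\to1$,
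\begin{equation}\label{three}
\rho(\T)\simeq
\begin{cases}
A_0\,(1-\T)^{-1/2},&\mu_2<1,\\
A_c\,(1-\T)^{-1/3},&\mu_2=1,\\
0,&\mu_2>1,
\end{cases}
\end{equation}
with $A_0>0$. In terms of the positive minimizer $u$ of Eq.~(\ref{mu}), the critical amplitude is
\begin{equation}\label{amp}
A_c=\frac{\sqrt3\,\sigma}{4\pi}
\left[\frac{4\big(\int_{\Gamma_2}\kappa u\big)^4}{\int_\Omega u^2|\nabla u|^2}\right]^{1/3}.
\end{equation}

For $\mu_2>1$, write $\T=\cosh^{-2}(\phi/2)$. Then $\T_{\rm max}$ corresponds to the supremum $\phi_*$ of those $\phi$ for which some harmonic function $v\ge0$ satisfies
\begin{equation}\label{gelfand}
\begin{aligned}
\dn v&\ge-\kappa\sinh v&&\text{on }\Gamma_1,\\
\dn v&\ge\kappa\sinh(v+\phi)&&\text{on }\Gamma_2.
\end{aligned}
\end{equation}
Here $\dn$ is the outward derivative, and $\dn v=0$ on the walls. Every trial function therefore gives an upper bound on $\T_{\rm max}$. It also follows that $\T_{\rm max}$ cannot rise if any part of $\Gamma_2$ is made more reflective, or any part of $\Gamma_1$ less reflective.

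For a uniform wire, $\mu_2=z_2/(L+z_1)$, which is the criterion of Ref.~\cite{Zhao15}. In general, let ${\cal R}_0/\sigma$ be the bulk resistance between equipotential surfaces, and let ${\cal R}_i=1/\int_{\Gamma_i}\kappa$. Then
\begin{equation}\label{resist}
\mu_2\le\frac{{\cal R}_2}{{\cal R}_0+{\cal R}_1}.
\end{equation}
Thus $|{\cal R}_1-{\cal R}_2|>{\cal R}_0$ is necessary for closing the channels in every geometry. The next result shows that no imbalance of resistances is sufficient.

Consider a slab $0<x<L$, periodic with width $W$ in the $D=d-1\ge1$ transverse directions. Divide each surface into cells of side $b$. Draw the values of $z$ independently, from a distribution whose support has end points $0<z_i^-\le z_i^+<\infty$ on surface $i$. As $W\to\infty$, $\T_{\rm max}$ converges in probability. Its limit is smaller than unity if and only if
\begin{equation}\label{slab}
z_2^->L+z_1^+\quad\text{or}\quad z_1^->L+z_2^+ .
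\end{equation}
In the first case the limit is given by
\begin{equation}\label{phistar}
\phi_*=\max_{I>0}\big[{\rm arcsinh}(z_2^-I)-{\rm arcsinh}(z_1^+I)-LI\big],
\end{equation}
and the second case follows by exchange. Only the extreme values matter, however rarely they occur.

To describe the transition, we take a uniform input with length $z_1$ and a two-valued output. A cell is \emph{clear}, with $z=z_2$, with probability $p$. Otherwise it is \emph{opaque}, with $z=z_2/(1-\gamma)$. Both $p$ and $\gamma$ are arbitrary in $(0,1)$. The distance from threshold is
\[
\delta=(L+z_1)/z_2-1 .
\]
Let $\bar f(1)$ be the limit of $\rho/\rho_0$ at $\T\to1$, averaged over coatings. On the open side,
\begin{equation}\label{main1}
\lim_{\delta\to0^+}\delta^{D/2}\ln\bar f(1)=-|\ln p|\,{\cal V}_D\left(\frac{j\ell_*}{b}\right)^{D},
\end{equation}
where
\[
\ell_*^2=\frac{(L+z_1)^3-z_1^3}{3(L+z_1)} .
\]
Here ${\cal V}_D$ is the volume of the unit ball in $D$ dimensions, and $j^2$ is its lowest Dirichlet eigenvalue. In particular $j=\pi/2$ for $d=2$ and $j\approx2.405$ for $d=3$. The contrast $\gamma$ does not appear.

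Let $N(\T)$ be the mean number of eigenvalues above $\T$ per unit area. Close to the upper edge,
\begin{equation}\label{main2}
-\ln N(\T)\asymp
\begin{cases}
(1-\T)^{-D/6},&\delta=0,\\
(\T_{\rm max}-\T)^{-D/4},&\delta<0.
\end{cases}
\end{equation}
The symbol $\asymp$ means that the ratio of the two sides stays between two positive constants, which we do not determine. In Eq.~(\ref{main2}), $\T_{\rm max}$ is the wide-slab value. Equations (\ref{main1}) and (\ref{main2}) hold uniformly in $W$ once $W\ge b/\delta$ and $W\ge b/(\T_{\rm max}-\T)$, respectively. Table~\ref{tab} compares them with the uniform case.

\begin{table}[t]
\caption{\label{tab}Behavior near the upper edge in a wide slab, with $\Delta=\T_{\rm max}-\T$ and $D=d-1$.}
\begin{tabular}{c|c|c}
\hline\hline
 & uniform coating & random coating\\
\hline
$\delta\to0^+$ & $\bar f(1)\propto\delta^{1/2}$ & $-\ln\bar f(1)\propto\delta^{-D/2}$\\
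$\delta=0$ & $N\propto\Delta^{2/3}$ & $-\ln N\asymp\Delta^{-D/6}$\\
$\delta<0$ & $N\propto\Delta^{3/2}$ & $-\ln N\asymp\Delta^{-D/4}$\\
\hline\hline
\end{tabular}
\end{table}

We now outline the theory. The saddle point is described by one angle $\Theta({\bf r})$, which obeys \cite{Cheng13,Nazarov94,KL88}
\begin{equation}\label{saddle}
\nabla^2\Theta=0,\qquad \dn\Theta+\kappa\sin(\Theta-\theta_b)=0 .
\end{equation}
Here $\theta_b=0$ on $\Gamma_1$, $\theta_b=\theta$ on $\Gamma_2$, and $\dn\Theta=0$ on the walls. The physical solution is the continuation of $\Theta=0$ from $\theta=0$. Its flux $J(\theta)=\int_{\Gamma_1}\kappa\sin\Theta$ generates the eigenvalues:
\begin{equation}\label{gen}
\sigma J(\theta)=\int_0^1d\T\,\rho(\T)\frac{\T\sin\theta}{1-\T\sin^2(\theta/2)} .
\end{equation}
Inversion gives $\rho=\sigma\,\re J/(2\pi\T\sqrt{1-\T})$, with $J$ evaluated at $\theta=\pi-0^+-i\phi$.

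In a wire, Eq.~(\ref{saddle}) reduces to one transcendental equation. In general it is a complex nonlinear boundary value problem, with no maximum principle. We first show that its solution extends to the whole strip $0<\re\theta<\pi$ and contracts the hyperbolic metric of that strip. This makes $\rho$ a positive measure and gives bounds that do not depend on the size of the sample.

At $\theta=\pi$, the constant $\Theta=0$ is again a solution, and it carries no flux. It is linearly stable precisely when $\mu_2>1$. Open channels appear when it becomes unstable, which gives Eq.~(\ref{three}). The gap extends as far as this solution can be continued with purely imaginary values, which gives Eq.~(\ref{gelfand}).

For the random slab we prove matching bounds. To bound $N$ from above, we make all large, nearly clear islands opaque. The modified slab has a wider gap, and the spectrum changes by at most the modified area times a power of the spectral resolution. To bound $N$ from below, we show that a sufficiently large clear island forces spectral weight into the gap, whatever surrounds it.

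The exponents have a simple interpretation. A clear island of radius $R$ occurs with probability $p^{{\cal V}_D(R/b)^D}$. Lateral diffusion lowers its effective $\delta$ by $j^2\ell_*^2/R^2$. It therefore supports open channels only if $R>j\ell_*/\sqrt\delta$, which explains Eq.~(\ref{main1}). At $\delta=0$ the island is detuned by $R^{-2}$ and has a gap $\phi\sim R^{-3}$, so that $1-\T\sim R^{-6}$. For $\delta<0$ the edge is a turning point of the solution. A field change of order $R^{-2}$ then moves the edge by $R^{-4}$.

The rare-region mechanism goes back to Lifshitz \cite{Lifshitz64}. The form of Eq.~(\ref{main1}) is the one predicted by Vojta for smeared phase transitions \cite{Vojta03}, and its constant is of Donsker--Varadhan type \cite{DV75,Sznitman98}. The length scale $\Delta^{-1/4}$ is familiar from optimal-fluctuation theories of gap smearing in superconductors \cite{LO72,Silva05}. Here these ideas lead to two-sided bounds for the full nonlinear problem.

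In summary, the closing of open channels in any bounded diffusive sample is governed by a Steklov eigenvalue. The exponent $-1/3$ is universal for such samples, but it is unstable against coating disorder in an extended slab. There the threshold is set by the extreme values of the reflection, and the transition is of infinite order. At finite conductance, mesoscopic fluctuations will add their own rounding of the edge. Their competition with the tails found here is not addressed by our analysis.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\bf Supplementary materials for:\\ Transmission eigenvalues in random media with nonuniform surface reflection}
\end{center}

\SM{I. Field theoretic formalism and standard tools.}

In $d$ dimensions the action of Ref.~\cite{Cheng13} is $\frac\sigma8\int{\rm str}(\nabla Q)^2$. Its boundary constraint holds at each surface point with the local value of $z$. The saddle point equation is $\nabla\cdot(Q\nabla Q)=0$. With the parametrization of that work, the compact angle obeys Eq.~(\ref{saddle}), and the noncompact angle obeys its continuation to imaginary $\theta$. The supersymmetric saddle point has zero action and unit fluctuation superdeterminant. The generating function is then the conserved flux, Eq.~(\ref{gen}). The same equations follow from Nazarov's theory \cite{Nazarov94,NazarovOhm} with the boundary condition of Ref.~\cite{KL88}. We take them as our starting point.

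We assume that $\Omega$ is a bounded connected Lipschitz domain or a periodic slab. The surfaces $\Gamma_1,\Gamma_2$ are nonempty, relatively open, and a positive distance apart. On $\Gamma=\Gamma_1\cup\Gamma_2$, $\kappa$ lies between two positive constants. Equations are understood in the weak sense, and $c,C$ denote positive constants that may change from line to line.

For a bounded real function $k$ on $\Gamma$, we call $u$ a supersolution if $\nabla^2u\le0$ and $\dn u+ku\ge0$, with $k=0$ on the walls. We use three standard facts.

(i) A bounded harmonic function with bounded normal derivative is H\"older continuous up to the boundary. Its H\"older norm is controlled locally by these two bounds \cite{Nittka11}. Hence bounded families of solutions of Eq.~(\ref{saddle}) are compact. The analytic implicit function theorem applies whenever the linearized problem has only the zero solution. We then call the solution nondegenerate.

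(ii) The form $\int_\Omega|\nabla u|^2+\int_\Gamma ku^2$ has a simple, strictly positive ground state. A nonnegative supersolution is either zero or bounded below by a positive constant \cite{Arendt20}. If a positive supersolution exists that is not a solution, the form is coercive and the comparison principle holds.

(iii) Let $h$ be holomorphic in $\omega=\eta+i\phi$ on a rectangle adjacent to $\eta=0$, with $|h|\le M\eta^{-k}$. For smooth $\chi$ supported in a fixed inner interval, $|\lim_{\eta\to0}\int\chi h\,d\phi|\le CM\|\chi\|_{C^{k+1}}$ (Theorem 3.1.11 of Ref.~\cite{Hormander}).

For our real nonlinear problems, the difference of an ordered supersolution and subsolution is a nonnegative supersolution of a linear problem. By (ii) they cannot touch unless they coincide. Strict ordering therefore persists along continuous families. This is the usual sweeping argument.

\SM{II. Existence of the saddle point and positivity of $\rho$.}

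The solution $\Theta=0$ at $\theta=0$ is nondegenerate. Near it $\Theta=\theta u_0+O(\theta^3)$, where $u_0$ is harmonic and $\dn u_0+\kappa u_0=\kappa1_{\Gamma_2}$. By (ii), $0<u_0<1$. So for small $\theta>0$ the solution takes values in the strip ${\cal S}=\{0<\re\theta<\pi\}$.

Consider any solution with $\theta\in{\cal S}$ and values in ${\cal S}$. Put $\alpha=\re\Theta$ and $k=\kappa\,\re\cos(\Theta-\theta_b)$. Direct differentiation gives
\begin{equation}\label{ward}
-\nabla^2\sin\alpha=|\nabla\alpha|^2\sin\alpha,\qquad
(\dn+k)\sin\alpha=\kappa\cosh[\im(\Theta-\theta_b)]\,\sin(\re\theta_b).
\end{equation}
Thus $\sin\alpha$ is a positive supersolution that is not a solution. By (ii), the real part of the linearized form is coercive, so $\Theta$ is nondegenerate.

The derivative $\Theta'=\partial_\theta\Theta$ is harmonic and satisfies
$[\dn+\kappa\cos(\Theta-\theta_b)]\Theta'=\kappa\cos(\Theta-\theta)1_{\Gamma_2}$. By Kato's inequality, $|\Theta'|$ is subharmonic and
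$(\dn+k)|\Theta'|\le\kappa\cosh[\im(\Theta-\theta)]1_{\Gamma_2}$. Comparison with Eq.~(\ref{ward}) yields
\begin{equation}\label{pick}
\frac{|\Theta'({\bf r})|}{\sin\re\Theta({\bf r})}\le\frac1{\sin\re\theta}.
\end{equation}
The metric $|d\theta|/\sin\re\theta$ is complete on ${\cal S}$. Along any path in ${\cal S}$, the values of $\Theta$ therefore stay in a compact subset of ${\cal S}$, and the solution can be continued. Since ${\cal S}$ is simply connected, $\Theta$ is a single holomorphic function on it. (Hyperbolic contraction plays a similar role for Dyson equations \cite{AEK17}.) The function $\theta-\Theta$ is the physical solution with the surfaces exchanged, so it too takes values in ${\cal S}$.

From now on we write $\theta=\pi-\omega$ and $\omega=\eta+i\phi$. Integrating Eq.~(\ref{pick}) from $\theta=\pi/2$, where $\Theta$ is real, gives
\begin{equation}\label{log}
|\im\Theta|\le|\phi|+\ln(C/\eta)\qquad(0<\eta<1).
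\end{equation}
The constant does not depend on the sample.

Define $G_{\bf r}=\sin\Theta({\bf r})$ on $\Gamma_1$, and $G_{\bf r}=\sin[\Theta({\bf r})+\omega]$ on $\Gamma_2$. Then $\re G_{\bf r}>0$ in ${\cal S}$, and $J=\int_{\Gamma_1}\kappa G=\int_{\Gamma_2}\kappa G$.

For $\theta=is$ with $s$ real, the solution is $\Theta=iw$. Here $w$ minimizes the strictly convex functional $\frac12\int|\nabla w|^2+\int_\Gamma\kappa[\cosh(w-s1_{\Gamma_2})-1]$. It is bounded by $|s|$ and nondegenerate. So $G_{\bf r}$ continues through the imaginary $\theta$ axis and is imaginary on it. It is also real for real $\theta$. The Herglotz representation in the strip then reads
\begin{equation}\label{herg}
G_{\bf r}=\int\nu_{\bf r}(d\phi')\frac{2\sin\omega}{\cosh\phi'-\cos\omega},\qquad
\int\frac{2\nu_{\bf r}(d\phi')}{\cosh\phi'}\le1,
\end{equation}
with a positive measure $\nu_{\bf r}$ on $\phi'\ge0$. The bound follows by setting $\omega=\pi/2$.

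A nonnegative multiple of $\sin\omega$ is also allowed, and we count it as weight at $\phi'=\infty$. It is absent from $J$. To see this, take a smooth $\zeta$ equal to $0$ on $\Gamma_1$ and $1$ on $\Gamma_2$. Minimality gives $\|\nabla w\|_2\le|s|\|\nabla\zeta\|_2$, so $|J(is)|=|\int\nabla w\cdot\nabla\zeta|=O(|s|)$. Hence Eq.~(\ref{gen}) holds with the positive measure
\begin{equation}\label{local}
\rho(\T)\,d\T=\sigma\int_{\Gamma_1}\kappa\,\nu_{\bf r}(d\phi)=\sigma\int_{\Gamma_2}\kappa\,\nu_{\bf r}(d\phi).
\end{equation}

We shall need the effect of a small local weight. Let $\phi\ge0$ be bounded, and suppose $\nu_{\bf r}([0,\phi+\varepsilon])\le\nu$ and $\eta\le c\varepsilon^2$. Consider the segment from $\omega=\eta$ to $\omega=\eta+i\phi$. There the part of Eq.~(\ref{herg}) with $\phi'\le\phi+\varepsilon$ is at most $C\nu/\eta^2$ in modulus. The remaining part is $O(\varepsilon^{-2})$ and has derivative $O(\varepsilon^{-4})$. At $\eta=0$ it is $i$ times a nonnegative number. Therefore, on the segment,
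\begin{equation}\label{small}
\re G_{\bf r}\le\tau,\quad \im G_{\bf r}\ge-\tau,\quad |G_{\bf r}|\le\tau+C\varepsilon^{-2},\qquad
\tau=C(\nu\eta^{-2}+\eta\varepsilon^{-4}).
\end{equation}
Write $G_{\bf r}=\sin(\tilde\alpha+i\tilde v)$, where the argument is $\Theta$ on $\Gamma_1$ and $\Theta+\omega$ on $\Gamma_2$. Suppose that $\tau<1/2$ and that $\tilde\alpha<\pi/2$ at $\omega=\eta$. Since $\re G_{\bf r}=\sin\tilde\alpha\cosh\tilde v$, the angle $\tilde\alpha$ cannot reach $\pi/2$ on the segment. Using $1-\cos\tilde\alpha\le\sin^2\tilde\alpha$, we obtain
\begin{equation}\label{small2}
\tilde\alpha\le2\tau,\qquad|\im G_{\bf r}-\sinh\tilde v|\le\tau^2,\qquad \sinh\tilde v\ge-2\tau .
\end{equation}

\SM{III. Derivations of Eqs.~(\ref{three}), (\ref{amp}) and (\ref{resist}).}

The minimizer $u$ of Eq.~(\ref{mu}) is positive and harmonic. It satisfies $\dn u=-\kappa u$ on $\Gamma_1$ and $\dn u=\mu_2\kappa u$ on $\Gamma_2$. A constant is never a minimizer, so using it as a trial function in both problems gives $\mu_1\mu_2<1$.

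For Eq.~(\ref{resist}), use the function that is harmonic, has no flux through the walls, and equals ${\cal R}_1/({\cal R}_0+{\cal R}_1)$ on $\Gamma_1$ and $1$ on $\Gamma_2$. The numerator of Eq.~(\ref{mu}) is then $1/({\cal R}_0+{\cal R}_1)$, and the denominator is $1/{\cal R}_2$.

Now take $\omega=\eta$ real and small. If $\mu_2<1$, then $\lambda u$ is a strict subsolution of Eq.~(\ref{saddle}) for $0<\lambda\le\lambda_0$, with $\lambda_0$ independent of $\eta$. Indeed, $\sin\lambda u\le\lambda u$ on $\Gamma_1$, and $\mu_2\lambda u<\sin(\lambda u+\eta)$ on $\Gamma_2$. Sweeping in $\lambda$ gives $\Theta\ge\lambda_0u$. Since $\mu_1<1$ in all cases, the same argument always bounds $\theta-\Theta$ from below. Any limit point $\Theta_\pi$ as $\eta\to0$ thus solves the problem at $\omega=0$, with $0\le\Theta_\pi<\pi$.

\emph{Case $\mu_2<1$.} Here $0<\Theta_\pi<\pi$, and the boundary condition shows that $\Theta_\pi$ is not constant. By Eq.~(\ref{ward}), $\sin\Theta_\pi$ is a positive supersolution that is not a solution. So $\Theta_\pi$ is nondegenerate, and the physical solution is analytic at $\theta=\pi$. This gives the first line of Eq.~(\ref{three}), with $A_0=\sigma J(\pi)/2\pi>0$.

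For $\mu_2\ge1$, put $t=\tan(\Theta_\pi/2)$. Then $\nabla^2t=\frac12t(1+t^2)|\nabla\Theta_\pi|^2$, with $\dn t=-\kappa t$ on $\Gamma_1$ and $\dn t=\kappa t$ on $\Gamma_2$. Hence
\[
0\le\int_\Omega|\nabla t|^2+\int_{\Gamma_1}\kappa t^2-\int_{\Gamma_2}\kappa t^2=-\int_\Omega t\nabla^2t\le0 .
\]
So $t$ is constant, and therefore zero. The physical solution tends to $0$ as $\eta\to0$.

\emph{Case $\mu_2>1$.} The zero solution at $\omega=0$ is nondegenerate. The branch through it is analytic, and it is imaginary for imaginary $\omega$. Thus $\rho$ vanishes near $\T=1$.

\emph{Case $\mu_2=1$.} The linearized problem has the one-dimensional kernel spanned by $u$. The Lyapunov--Schmidt reduction gives $\Theta=\lambda u+O(|\omega|+|\lambda|^3)$, analytic and odd in $(\lambda,\omega)$. Green's identity with $u$ gives the remaining condition,
\[
\int_{\Gamma_2}\kappa u\,[\sin(\Theta+\omega)-\Theta]=\int_{\Gamma_1}\kappa u\,(\sin\Theta-\Theta).
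\]
Put $q_1=\int_{\Gamma_2}\kappa u=\int_{\Gamma_1}\kappa u$ and $q_2=\int_\Omega u^2|\nabla u|^2>0$. We have
$\int_{\Gamma_2}\kappa u^4-\int_{\Gamma_1}\kappa u^4=\int_\Gamma u^3\dn u=3q_2$. The condition therefore becomes $\omega=(q_2/2q_1)\lambda^3[1+O(\lambda^2)]$.

The physical root is the one that is real for $\omega>0$. So $J\simeq q_1(2q_1\omega/q_2)^{1/3}$ on the principal branch. Setting $\omega=i\phi$ and $\phi\simeq2\sqrt{1-\T}$ gives Eq.~(\ref{amp}).

\SM{IV. Derivation of Eq.~(\ref{gelfand}).}

For $\omega=i\phi$ and $\Theta=iv$, Eq.~(\ref{saddle}) becomes Eq.~(\ref{gelfand}) with equality signs. Its nonlinearity is concave on one surface and convex on the other. We handle this by a change of variable. It is suggested by the invariance of cross ratios under Riccati equations, since the boundary conditions are of Riccati form in $e^v$.

Let $v_0>0$ be a solution at $\phi=\phi_0$. Write its boundary condition as $\dn v_0=A\sinh v_0+B\cosh v_0$. Here $(A,B)=(-\kappa,0)$ on $\Gamma_1$ and $(A,B)=\kappa(\cosh\phi_0,\sinh\phi_0)$ on $\Gamma_2$. The linearized boundary operator is ${\cal L}=\dn-A\cosh v_0-B\sinh v_0$.

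Let $v>-v_0$ be harmonic, with $\dn v=A\sinh v+B\cosh v+e$. Define
\[
s=\frac{\tanh(v/2)-\tanh(v_0/2)}{\tanh(v/2)+\tanh(v_0/2)},\qquad Y=s\sinh v_0 .
\]
We claim that
\begin{equation}\label{Y}
\nabla^2Y\le0,\qquad {\cal L}Y=Bs^2\cosh v_0+e\,\partial_vY,\qquad
\partial_vY=\tfrac12(1-2s\cosh v_0+s^2)>0 .
\end{equation}

With $\beta=(v+v_0)/2>0$ we have $s=\cosh v_0-\sinh v_0\coth\beta$, which gives the formula for $\partial_vY$ and its sign. As a function of $(\beta,v_0)$, $Y$ satisfies
\[
Y_{\beta\beta}=-\frac{2\sinh^2v_0\coth\beta}{\sinh^2\beta}<0,\qquad
\det{\rm Hess}\,Y=\Big(\frac{2s\sinh v_0}{\sinh\beta}\Big)^2\ge0 .
\]
So $Y$ is a concave function of two harmonic functions, and is superharmonic.

For the boundary identity it suffices to take $e=0$. Both $t=\tanh(v/2)$ and $t_0=\tanh(v_0/2)$ then obey $\dn t=At+B(1+t^2)/2$. Therefore $\dn s=-Bs(1-tt_0)/(t+t_0)$, and
\[
{\cal L}Y=\sinh v_0\,\dn s+Bs=Bs\Big[1-\frac{2t_0(1-tt_0)}{(1-t_0^2)(t+t_0)}\Big]=Bs^2\cosh v_0 .
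\]
This proves Eq.~(\ref{Y}).

\emph{A solution of the inequalities implies a gap.} Let $\bar v\ge0$ satisfy Eq.~(\ref{gelfand}) at $\phi_1>0$. Then $\bar v>0$ by (ii). The function $\tanh(\bar v/2)$ is a strict supersolution of the problem linearized at zero, so $\mu_2>1$.

By Sec.~III the physical solution starts from $v=0$ at $\phi=0$, and it is positive for small $\phi>0$. By sweeping, it obeys $0<v<\bar v$ as long as it can be continued with $\phi<\phi_1$. Apply Eq.~(\ref{Y}) with this solution in the role of $v_0$ and $\bar v$ in the role of $v$. Then $Y$ is a positive supersolution that is not a solution, so the physical solution is nondegenerate. It therefore continues analytically over $0\le\phi<\phi_1$. On this interval $\re J=0$, and there are no eigenvalues.

\emph{A gap implies a solution.} Suppose $\mu_2>1$ and that there are no eigenvalues in $[0,\phi+\varepsilon]$. By Eq.~(\ref{local}), $\nu_{\bf r}$ vanishes there for almost every ${\bf r}\in\Gamma$. Equations (\ref{small}) and (\ref{small2}) then hold with $\nu=0$, and by continuity they hold on all of $\Gamma$.

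So $\Theta(\eta+i\phi)$ is bounded as $\eta\to0$, and a subsequence converges to $iv$ with $v$ real. The limit satisfies Eq.~(\ref{gelfand}) with equality signs. Moreover $v\ge0$ on $\Gamma_1$ and $\dn v\ge0$ on $\Gamma_2$, so $v\ge0$ everywhere. The two implications together identify $\phi_*$.

\SM{V. Three estimates for the slab.}

We write ${\bf r}=(x,y)$. Constants may depend on $L,b,D,p,\gamma$ and on the range of extrapolation lengths, but never on $W$.

For a uniform coating with $z_2>L+z_1$, there are solutions
\[
v={\rm arcsinh}(z_1I)+Ix,\qquad\phi={\rm arcsinh}(z_2I)-{\rm arcsinh}(z_1I)-LI .
\]
Let $v_0,\phi_0$ be the solution at which $\phi$ is largest. We call it the \emph{fold}. Differentiation with respect to $I$ shows that its linearized problem has a positive solution $\psi(x)$, linear in $x$. We normalize $\psi(L)=1$. If $z_2=(1+m)(L+z_1)$ with $m\to0^+$, expansion to third order in $I$ gives
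\begin{equation}\label{foldscale}
v_0\asymp m^{1/2},\qquad\phi_0\asymp m^{3/2}.
\end{equation}
At $m=0$ we take $v_0=\phi_0=0$ and $\psi=(x+z_1)/(L+z_1)$.

In either case ${\cal L}$ is $\dn+c_1$ on the input and $\dn-c_2$ on the output. For a bounded function $V(y)$ on the output, define
\begin{equation}\label{form}
{\cal Q}_V(u)=\int_\Omega|\nabla u|^2+c_1\!\int_{\Gamma_1}u^2+\int_{\Gamma_2}(V-c_2)u^2
=\int_\Omega\psi^2|\nabla h|^2+\int_{\Gamma_2}Vh^2,\qquad u=\psi h .
\end{equation}

\emph{(A) Opaque cells give a positive form.} Let $\bar h(y)$ be the average of $h$ over $x$ with weight $\psi^2$. The Cauchy--Schwarz and one-dimensional Poincar\'e inequalities give
\begin{equation}\label{reduce}
\int_\Omega\psi^2|\nabla h|^2\ge\Big(\int_0^L\psi^2dx\Big)\int|\nabla\bar h|^2dy
+c\int_\Omega(h-\bar h)^2+c\int_{\Gamma_2}(h-\bar h)^2 .
\end{equation}
Let ${\cal B}$ be a box with sides between $R$ and $2R$. If $E\subset{\cal B}$ has $|E|\ge\varrho|{\cal B}|$, Poincar\'e's inequality gives
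\begin{equation}\label{poinc}
\int_{\cal B}\bar h^2\le C_\varrho\Big(R^2\int_{\cal B}|\nabla\bar h|^2+\int_E\bar h^2\Big).
\end{equation}
Tile the surface with such boxes. Suppose $V\ge0$, and that $V$ exceeds a fixed positive constant on a fixed fraction of each box. Then ${\cal Q}_V(u)\ge cR^{-2}\int_\Omega u^2$ for large $R$.

\emph{(B) A positive form gives a bounded response.} Suppose that $V\ge-Km$ and ${\cal Q}_V(u)\ge m\int_\Omega u^2$, with $m$ small and $W\ge m^{-1/2}$. Let $U$ be the harmonic function with ${\cal L}U=1$ on $\Gamma_1$ and $({\cal L}+V)U=1$ on $\Gamma_2$. Then
\begin{equation}\label{torsion}
0<U\le C_K/m .
\end{equation}

We adapt the argument of Ref.~\cite{vdBC09}. Let $S_t$ be the semigroup of ${\cal Q}_V$. It is dominated by the semigroup with $V=-Km$, for which the variables separate. For $t\ge1$, its kernel is therefore at most $Ce^{CKmt}$ times the transverse heat kernel. In particular $\|S_{1/m}\|_{L^2\to L^\infty}\le C_Km^{D/4}$.

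Take $t=n/m$. Split the constant function $1$ at transverse distance $\Lambda n/\sqrt m$ from the observation point. Use $\|S_t\|_{L^2\to L^2}\le e^{-mt}$ for the near part and the kernel bound for the far part:
\[
\|S_t1\|_\infty\le C_K(\Lambda n)^{D/2}e^{-n}+Ce^{CKn-c\Lambda^2n}.
\]
Choosing first $\Lambda$ and then $n$ large makes this at most $1/2$. At earlier times $\|S_t1\|_\infty\le C_K$. Hence $\int_0^\infty S_t1\,dt\le C_K/m$. Equation (\ref{torsion}) follows from (ii) and the identity
$U=\frac2L\int_0^\infty S_t1\,dt-x(L-x)/L$.

\emph{(C) A large island limits the gap.} Let $v_0,\phi_0$ be the fold of a uniform coating $(z_1,z_2)$, and put $w=\max v_0$. Let $v\ge-v_0/2$ be bounded and harmonic in the prism $|y_i|<R$, with $R$ large. Suppose that, for some $0<\varepsilon\le\phi_0$,
\[
\dn v+z_1^{-1}\sinh v\ge-\tau\ \text{ on the input},\qquad
\dn v\ge z_2^{-1}\sinh(v+\phi_0+\varepsilon)-\tau\ \text{ on the output}.
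\]
Nothing is assumed on the sides of the prism. Then
\begin{equation}\label{island}
\varepsilon\le C\big[(w+w^2/\phi_0)R^{-4}+\tau\big].
\end{equation}
The constant stays bounded as $z_2\to L+z_1$.

To prove this, apply Eq.~(\ref{Y}). Here $|s|\le C$ and $|Y|\le Cw|s|$. On the input, ${\cal L}Y\ge-C\tau$. On the output, $e\ge\varepsilon/z_2-\tau$. At each point either $|s|\le1/(4\cosh v_0)$, in which case $\partial_vY\ge1/4$, or $Bs^2\ge c\phi_0\ge c\varepsilon$. In both cases
\[
{\cal L}Y\ge c(\varepsilon+\phi_0s^2)-C\tau\qquad\text{on the output}.
\]

We now use the test function method \cite{MP01}. Let $\chi=\prod_i\cos^4(\pi y_i/2R)$. It obeys
\[
\nabla^2\chi\ge-CR^{-2}\chi,\qquad|\nabla^2\chi|\le CR^{-2}\sqrt\chi,\qquad|\nabla^4\chi|\le CR^{-4}.
\]
Let $q(x)\ge0$ solve $q''=-\psi$ with $q'(0)=c_1q(0)$ and $q(L)=0$. Put $\Psi=\chi\psi+q\nabla^2\chi$.

For large $R$, $\Psi$ is nonnegative. It vanishes with its gradient on the sides of the prism, and $\nabla^2\Psi=q\nabla^4\chi$. On the input ${\cal L}\Psi=0$. On the output $\Psi=\chi$ and ${\cal L}\Psi=q'(L)\nabla^2\chi$. Since $Y$ is superharmonic, Green's identity gives
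\[
c\int\chi\,(\varepsilon+\phi_0s^2)\,dy\le CwR^{D-4}+CwR^{-2}\int|s|\sqrt\chi\,dy+C\tau R^D .
\]
The middle term on the right is at most $c\phi_0\int\chi s^2dy+Cw^2R^{D-4}/\phi_0$. This proves Eq.~(\ref{island}).

\SM{VI. Derivations of Eqs.~(\ref{slab}) and (\ref{phistar}).}

For a uniform slab the minimizer of Eq.~(\ref{mu}) is $x+z_1$, so $\mu_2=z_2/(L+z_1)$. By monotonicity, every random coating has $\mu_2\ge z_2^-/(L+z_1^+)$.

Fix $\varrho>0$ and $R$. With probability tending to one as $W\to\infty$, there is a prism of half-width $R$ on which $z_1\ge z_1^+-\varrho$ and $z_2\le z_2^-+\varrho$. The trial function $(x+z_1^+)\chi(y)$ on this prism gives the reverse inequality up to $O(\varrho+R^{-2})$. So $\mu_2\to z_2^-/(L+z_1^+)$ in probability, and similarly for $\mu_1$. If both limits are below one, Eq.~(\ref{three}) gives $\T_{\rm max}=1$ with probability tending to one.

Suppose now that $z_2^-\ge L+z_1^+$. The fold of the uniform coating $(z_1^+,z_2^-)$ satisfies Eq.~(\ref{gelfand}) for every random coating. So $\phi_*$ is at least the right side of Eq.~(\ref{phistar}), which we read as zero in the case of equality.

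Conversely, any solution of Eq.~(\ref{gelfand}) satisfies the hypotheses of (C) on the prism. We take $\tau=0$ and the comparison coating $(z_1^+-\varrho,z_2^-+\varrho)$. Hence $\phi_*$ exceeds the fold value of that coating by at most $C_\varrho R^{-4}$. Letting $R\to\infty$ and then $\varrho\to0$ proves both equations.

\SM{VII. Derivation of Eq.~(\ref{main1}).}

Put $\kappa_c=1/(L+z_1)$ and $\kappa_2=1/z_2=\kappa_c(1+\delta)$. In Eq.~(\ref{form}) take $v_0=0$, so that $c_2=\kappa_c$ and $\int_0^L\psi^2dx=\kappa_c\ell_*^2$. Define $r_c=j\ell_*/\sqrt\delta$. We have $\bar f(1)=L\langle J(\pi-0^+)\rangle/(\pi W^D)$, where the brackets denote the average over coatings.

We first bound $\Theta$ on the real axis. Take $I$ slightly larger than $\kappa_c$, and put $\bar\Theta=\arcsin(z_1I)+Ix$. The function $\arcsin s+1-s$ is smaller than $\pi/2$ for $0\le s<1$, so $\max\bar\Theta<\pi/2$. Whenever $\kappa_2<I$, $\bar\Theta$ is a strict supersolution of Eq.~(\ref{saddle}) for every real $\theta$. Sweeping in $\theta$ gives
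\begin{equation}\label{realbound}
0<\Theta<\bar\Theta<\pi/2\qquad(0<\theta<\pi).
\end{equation}
This holds for all $\delta\le0$ and for small $\delta>0$.

\emph{Lower bound.} Fix a small $\varrho>0$. Suppose that all cells meeting a ball of radius $R=(1+\varrho)r_c$ are clear. Let $k=j/R$, and let $u$ be the Dirichlet ground state of the ball multiplied by $\sinh kx+z_1k\cosh kx$. Normalize $\max u=1$ and extend $u$ by zero.

The function $u$ is subharmonic and satisfies the linear input condition. On the output inside the ball,
\[
\dn u/u=\kappa_c(1+\ell_*^2k^2)+O(k^4)\le\kappa_2(1-c\varrho\delta).
\]
So $\lambda u$ is a subsolution at $\theta=\pi-\eta$ for $0<\lambda\le\delta$, if $\delta$ and $\eta$ are small. Sweeping gives $\Theta\ge\delta u$. By Eq.~(\ref{realbound}), the central cell contributes at least $c\delta$ to $J$. Averaging over coatings and summing over cells,
\begin{equation}\label{flower}
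\bar f(1)\ge c\,\delta\,p^{(1+C\varrho){\cal V}_D(r_c/b)^D}.
\end{equation}

\emph{Upper bound.} Put $V=\kappa_c-\kappa$ on the output and $m=\varrho\delta/\ell_*^2$. Cover the surface by boxes made of whole cells, with sides of order $Kr_c$ and bounded overlap. Choose a subordinate partition $\sum\chi_i^2=1$. For $K=K(\varrho)$ large we can arrange that $\sum|\nabla\chi_i|^2\le m$. Call a box \emph{bad} if some $u$ supported over it has ${\cal Q}_V(u)<2m\int u^2$.

We estimate the probability of a bad box by coarse graining, in the manner of Refs.~\cite{DV75,Sznitman98}. Replace the positive part $\gamma\kappa_2$ of $V$ on opaque cells by a sufficiently small fixed constant. Then use
\[
\tfrac12\bar h^2-(h-\bar h)^2\le h^2\le(1+\varrho)\bar h^2+(1+1/\varrho)(h-\bar h)^2 .
\]
For small $\delta$, Eq.~(\ref{reduce}) absorbs all terms in $(h-\bar h)^2$. A bad box thus supports a function $\bar h$ with
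\[
\ell_*^2\int|\nabla\bar h|^2+c\int_{\rm opaque}\bar h^2<(1+3\varrho)\delta\int\bar h^2 .
\]

Divide the box into blocks of side about $\varrho'r_c$. Let $X$ be the union of the blocks in which less than a fraction $\varrho$ of the cells is opaque. On every other block, apply Eq.~(\ref{poinc}) using a fraction $\varrho$ of the gradient term. This gives
\[
(1-\varrho)\ell_*^2\int|\nabla\bar h|^2+M\delta\int_{X^c}\bar h^2<(1+3\varrho)\delta\int\bar h^2 ,
\]
where $M$ can be made as large as we wish by decreasing $\varrho'$.

Symmetric decreasing rearrangement \cite{LiebLoss} preserves this inequality and replaces $X$ by a ball of the same volume. After $y$ is measured in units of $r_c$, $\delta$ drops out. As $M\to\infty$, the ground state energy of the resulting spherical well tends to the Dirichlet value. For a large fixed $M$ we conclude that $|X|\ge(1-C\varrho){\cal V}_Dr_c^D$.

The number of possible sets $X$ stays bounded as $\delta\to0$. For a given $X$ containing $n$ cells, the probability that fewer than $\varrho n$ are opaque is at most $p^{(1-\varrho)n}e^{nH(\varrho)}$. Here $H$ is the binary entropy. Therefore
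\[
P_{\rm bad}\le C_\varrho\,p^{(1-o_\varrho){\cal V}_D(r_c/b)^D},\qquad o_\varrho\to0\ \text{ as }\varrho\to0 .
\]

Now make every cell in every bad box opaque. Call the new coating $\tilde\kappa$ and the modified set $Z$, so that $\langle|Z|\rangle\le CP_{\rm bad}W^D$. With $\tilde V=\kappa_c-\tilde\kappa$, no box is bad. The localization identity
\[
{\cal Q}_{\tilde V}(u)=\sum_i{\cal Q}_{\tilde V}(\chi_iu)-\int u^2\sum_i|\nabla\chi_i|^2
\]
gives ${\cal Q}_{\tilde V}(u)\ge m\int u^2$. Since $\tilde V\ge-\kappa_c\delta$, estimate (B) gives $U\le C_\varrho/\delta$.

Return to the original coating at $\theta=\pi-\eta$, and put $t=\tan(\Theta/2)$. By Eq.~(\ref{realbound}), $0<t<1$. The function $t$ is subharmonic and satisfies ${\cal L}t=0$ on the input. On the output,
\[
\dn t=\kappa\big[t\cos\eta+\tfrac12(1-t^2)\sin\eta\big]\le\kappa t+\kappa\eta/2 .
\]
Testing these relations against $U$ gives
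\[
\int_\Gamma t\le\int_{\Gamma_2}\big[(\kappa-\tilde\kappa)t+\kappa\eta/2\big]U\le C_\varrho\,(|Z|+\eta W^D)/\delta .
\]
Since $J\le(2/z_1)\int_{\Gamma_1}t$, we find $\bar f(1)\le C_\varrho P_{\rm bad}/\delta$.

Combining this with Eq.~(\ref{flower}), and letting $\delta\to0$ and then $\varrho\to0$, proves Eq.~(\ref{main1}). Both bounds were obtained at finite $\eta$ and uniformly in $W$. They therefore hold for either order of the limits $\eta\to0$ and $W\to\infty$.

\SM{VIII. Derivation of Eq.~(\ref{main2}).}

Fix $\delta\le0$. Let $\phi_*$ be the fold value of the clear coating, with $\phi_*=0$ at $\delta=0$. No coating has eigenvalues with $\phi<\phi_*$. We count those with $\phi\le\phi_*+\varepsilon$. For $\delta<0$ we have $\varepsilon\asymp\T_{\rm max}-\T$, and for $\delta=0$ we have $\varepsilon\asymp(1-\T)^{1/2}$. It therefore suffices to prove
\begin{equation}\label{goal}
-\ln N\asymp R_\varepsilon^D,\qquad
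R_\varepsilon=\varepsilon^{-1/4}\ \ (\delta<0),\qquad R_\varepsilon=\varepsilon^{-1/3}\ \ (\delta=0).
\end{equation}

\emph{Upper bound on $N$.} Tile the output by boxes with sides between $R$ and $2R$. Where less than a fraction $(1-p)/2$ of a box is opaque, make the whole box opaque. Call the new coating $\tilde\kappa$ and the modified set $Z$. Hoeffding's inequality gives $\langle|Z|\rangle\le W^De^{-cR^D}$.

Let $V=\kappa_2-\tilde\kappa$, which equals $\gamma\kappa_2$ on the opaque cells of the new coating. By (A) and (B), $U\le C/m$ with $m=cR^{-2}$. We try $\bar v=v_0+\lambda U$ in Eq.~(\ref{gelfand}) for the coating $\tilde\kappa$. The input inequality holds because $\sinh$ is convex on the positive axis.

For $\delta=0$ we have $v_0=0$. On the output,
\[
\dn\bar v-\tilde\kappa\sinh(\bar v+\phi)=\lambda+\tilde\kappa[\bar v-\sinh(\bar v+\phi)]\ge\lambda-C\phi-C(\lambda/m)^3 .
\]
This is nonnegative for $\lambda=c'm^{3/2}$ and $\phi\le c''m^{3/2}$, if $c'$ and then $c''$ are chosen small.

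For $\delta<0$, Taylor expansion about the fold gives
\[
\dn\bar v-\tilde\kappa\sinh(\bar v+\phi_*+\varepsilon')\ge\lambda-C\varepsilon'-C(\lambda/m)^2+V\big[\sinh(v_0+\phi_*)-\lambda U\big].
\]
This is nonnegative for $\lambda=c'm^2$ and $\varepsilon'\le c''m^2$, if $R$ is large. In both cases we take $R$ to be a small multiple of $R_\varepsilon$. By Sec.~IV the modified slab then has no eigenvalues with $\phi<\phi_*+2\varepsilon$.

It remains to compare the two spectra. Consider the action at the saddle point,
\[
S(\theta)=\frac12\int_\Omega(\nabla\Theta)^2+\int_\Gamma\kappa\,[1-\cos(\Theta-\theta_b)] .
\]
Stationarity gives $\partial_\theta S=J$. It also shows that the derivative of $S$ with respect to $\kappa({\bf r})$ is $1-\cos[\Theta({\bf r})-\theta_b]$. By Eq.~(\ref{log}) this derivative is at most $C/\eta$ for bounded $\phi$, whatever the coating. Linear interpolation between $\kappa$ and $\tilde\kappa$ gives
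\[
|S-\tilde S|\le C|Z|/\eta .
\]

Let $\chi\ge0$ be an even cutoff, equal to one for $|\phi|\le\phi_*+\varepsilon$ and supported in $|\phi|<\phi_*+2\varepsilon$. Integrate $\re(J-\tilde J)$ against $\chi$, integrate by parts once, and use (iii). The number of eigenvalues with $\phi\le\phi_*+\varepsilon$ is then at most $C\sigma|Z|\varepsilon^{-3}$. Hence $N\le C\sigma\varepsilon^{-3}e^{-cR_\varepsilon^D}$.

\emph{Lower bound on $N$.} Suppose the output is clear over a cube $|y_i|<2R$, where $R$ is a large multiple of $R_\varepsilon$. We claim that some point ${\bf r}$, on one of the two surfaces over this cube, has
\begin{equation}\label{claim}
\nu_{\bf r}([0,\phi_*+3\varepsilon])>\varepsilon^{17}.
\end{equation}

Assume the contrary. Take $\phi=\phi_*+2\varepsilon$ and $\eta=\varepsilon^7$, and put $v=\im\Theta(\eta+i\phi)$. Equations (\ref{small}) and (\ref{small2}) hold over the cube with $\tau=C\varepsilon^3$. Their initial condition is supplied by Eq.~(\ref{realbound}). Thus $v$ satisfies the boundary conditions of the clear coating up to errors $O(\tau)$. In addition, $v\ge-C\tau$ on the input, while $\dn v\ge-C\tau$ and $\sinh(v+\phi)\ge-2\tau$ on the output.

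On the sides of the prism, $|v|\le C\ln(1/\eta)$ by Eq.~(\ref{log}). With $k=\pi/4L$, the maximum principle shows that
\[
v+C\tau(1+x)+C\ln(1/\eta)\cos[k(L-x)]\sum_i\frac{\cosh ky_i}{\cosh2kR}\ge0 .
\]
So $v\ge-C\varepsilon^3$ on the smaller prism $|y_i|<R$.

For $\delta<0$, apply (C) with the fold of the clear coating. It gives $\varepsilon\le C(R^{-4}+\varepsilon^3)$. This is false when $R/R_\varepsilon$ is a large constant and $\varepsilon$ is small.

For $\delta=0$, compare with the slightly more opaque uniform coating whose fold has $\phi_0=\varepsilon$. The hypotheses of (C) hold because $\sinh(v+\phi)\ge-2\tau$. By Eq.~(\ref{foldscale}), $v_0\asymp\varepsilon^{1/3}$. Equation (\ref{island}) gives $\varepsilon\le C(\varepsilon^{-1/3}R^{-4}+\varepsilon^3)$, which is again false. This proves Eq.~(\ref{claim}).

We next spread the weight over a neighborhood of ${\bf r}$. By (i) and Eq.~(\ref{log}), $G_{\bf r}$ is H\"older continuous along each surface with constant $C\eta^{-2}$, for every $0<\eta<1$. Take a cutoff $\chi$ equal to one up to $\phi_*+3\varepsilon$ and zero beyond $\phi_*+4\varepsilon$. By (iii), $\int\chi\,d\nu_{\bf r}$ is H\"older continuous in ${\bf r}$ with constant $C\varepsilon^{-3}$. It therefore exceeds $\varepsilon^{17}/2$ on a part of the cube of area at least $\varepsilon^C$.

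By Eq.~(\ref{local}), each clear cube contributes at least $\sigma\varepsilon^C$ to the number of eigenvalues with $\phi\le\phi_*+4\varepsilon$. Summing over disjoint cubes and averaging gives
\[
N\ge\sigma\varepsilon^C\,p^{C(R_\varepsilon/b)^D}.
\]
Replacing $\varepsilon$ by $\varepsilon/4$ and combining with the upper bound proves Eq.~(\ref{goal}).

\SM{IX. Average conductance.}

The term of first order in $\theta$ in Eq.~(\ref{gen}) gives
\[
\int_0^1d\T\,\T\rho(\T)=\sigma\int_{\Gamma_1}\kappa u_0 .
\]
The function $u_0$ of Sec.~II is the classical diffusion profile. The conductance is therefore the classical one for every shape and coating, as expected from Nazarov's rules \cite{NazarovOhm}. For a uniform wire it equals $\xi/(L+z_1+z_2)$, the value found by numerical integration in Refs.~\cite{Cheng13,Zhao15}. The problem for $u_0$ is coercive for every coating, so the conductance of a given sample is analytic in $\delta$ and shows no sign of the transition.

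\end{document}
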